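\documentclass[a4paper]{article}
\usepackage{fullpage,hyperref}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RP}{\mathrm{RP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{Words with Many Rational Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A rational power is a nonempty word that is at least twice as long as its least period. Li and Song (2026) considered the maximum number $\RP(n)$ of distinct rational powers that occur in a word of length $n$. They placed it between $n^2/9$ and $n^2/8$, up to linear terms, and reported experiments suggesting that neither constant is the right one.

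In this paper we determine the constant. We show that $\RP(n)=\frac{\phi}{14}n^2+\Oh(n)$, where $\phi$ is the golden ratio, over every alphabet with at least two letters. Both bounds come from a process that repeatedly inserts, between two neighboring words, their concatenation. Chikhi et al.\ (2018) used this process to construct short overlap labelings of bipartite chain graphs. We run it forwards to construct words with many rational powers. We run it backwards, inside an arbitrary word, to show that the construction is optimal.
\end{abstract}

\section{Introduction}

This work is about the number of different repetitions that a word can contain. A positive integer $q$ is a {\em period} of a word if every two of its letters at distance $q$ are equal. A {\em rational power} is a nonempty word whose length is at least twice its least period, such as $0101$ or $01001001$. We write $\RP(w)$ for the number of distinct rational powers that occur as factors (contiguous subwords) of $w$, and $\RP(n)$ for the maximum of $\RP(w)$ over all words of length $n$. The alphabet may be arbitrarily large.

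The corresponding question for integer exponents has a long history. Fraenkel and Simpson~\cite{FS98} proved that a word of length $n$ has at most $2n$ distinct squares, and conjectured the bound $n$. After a series of improvements (see, e.g.,~\cite{DFT15}), Brlek and Li~\cite{BL25} proved the conjecture by relating squares to linearly independent cycles in Rauzy graphs. Li, Pachocki and Radoszewski~\cite{LPR22} extended the method and showed that the leading term for $k$-th powers is $n/(k-1)$. Recent work treats lower-order terms~\cite{TGI26} and circular words~\cite{H26}.

Once fractional exponents are admitted, the count becomes quadratic. Li and Song~\cite{LS26} proved that
$$\frac{n^2}{9}-\Oh(n)\le \RP(n)\le \frac{n^2}{8}+\Oh(n).$$
Their computer experiments suggest that $\RP(n)$ is about $0.115\,n^2$, and they left the gap open. To our knowledge, these are the best previous bounds. We improve both of them and show that the true constant is $(1+\sqrt5)/28=0.11557\ldots$

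Our starting point is an idea from a different problem about overlaps. To bound the readability of bipartite chain graphs, Chikhi et al.~\cite{CJK18} grow a sequence of words by inserting $AB$ between consecutive words $A$ and $B$. They then analyze the words through the arithmetic of their lengths, tracing each pair of neighboring lengths back by Euclid's subtractive algorithm. The underlying structure is the classical tree of Christoffel words~\cite{BLRS08}. We find words with many rational powers along one branch of this tree. We then show that the backward analysis applies, with a controlled error, to words that were not produced by the process at all.

\subsection{Our Results and Structure of the Paper}

Section~\ref{sec:prelim} collects notation and basic counting tools. Throughout, $\phi=(1+\sqrt5)/2$.

\paragraph{A construction (Section~\ref{sec:lower}).}
Our words are periodic. The repeated block is obtained by inserting alternately on the left and on the right, and it is repeated about $7/\phi=4.326\ldots$ times.

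\begin{theorem}\label{thm:lower}
For every $n\ge1$, there is a binary word $w$ of length $n$ with $\RP(w)\ge \frac{\phi}{14}n^2-\Oh(n)$.
\end{theorem}

\paragraph{Short powers in periodic words (Section~\ref{sec:periodic}).}
The main step towards the upper bound is to understand how many shorter repetitions can coexist with a given long one. For periodic words, the answer is as follows. Here $u^\infty=uuu\cdots$, and a nonempty word is {\em primitive} if it is not an integer power of a shorter word.

\begin{theorem}\label{thm:periodic}
Let $\kappa=6-7\phi/2=0.3368\ldots$ If $u$ is a primitive word of length $p$, then $u^\infty$ contains at most $\kappa p^2$ distinct rational powers with least period smaller than $p$. The constant $\kappa$ is optimal.
\end{theorem}

\paragraph{The upper bound for all words (Section~\ref{sec:upper}).}
A version of Theorem~\ref{thm:periodic} that allows for additional factors (Lemma~\ref{lem:main}) gives a bound with an explicit error term.

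\begin{theorem}\label{thm:upper}
Every word $w$ of length $n$ satisfies $\RP(w)\le \frac{\phi}{14}(n+2)^2$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper} close the gap left in~\cite{LS26}.

\begin{corollary}
We have $\RP(n)=\frac{1+\sqrt5}{28}\,n^2+\Oh(n)$. The same holds for the maximum over any fixed alphabet with at least two letters.
\end{corollary}

\subsection{Technical Overview}

We group rational powers by their repeated block $z$, taken up to rotation. As in~\cite{BL25}, the block gives a cycle in the Rauzy graph of $w$ at each level $t$ of some interval that starts at $|z|$. Cycles at the same level are linearly independent, and the dimensions of all the cycle spaces add up to $n$. We treat these dimensions as a budget. One unit spent on $z$ at level $t$ yields at most $\min\{|z|,t-|z|\}$ rational powers.

Suppose that a unit at level $t$ has price $t/\phi^2$. Then no block yields more than it costs, and a block breaks even only if its interval ends at $\phi^2|z|$. In the insertion process, the intervals of $A$ and $B$ extend to $|A|+|B|$, where the interval of $AB$ begins. Along the alternating branch the lengths satisfy the Fibonacci recurrence, so nearly all blocks come close to breaking even. The exception is the longer of the two words that form the last concatenation. It incurs a loss of about $0.045p^2$, where $p$ is the length of that concatenation.

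The difficulty is to prove that such a loss cannot be avoided. Given an arbitrary block $u$ of length $p$, we cut it, as a circular word, at two occurrences of a longest repeated factor. This gives two words, of lengths $a\ge b$, that behave like neighbors in the insertion process up to an error $d$. The error causes a loss proportional to $pd$. If $a/b\ge\phi$, this loss and the losses of the two words are enough. If $a/b<\phi$, they may fall short by a small multiple of $Q=|a^2-ab-b^2|$. In that case we undo insertions until one length is at least twice the other. The words reached may be much shorter than $u$. However, each step preserves both $d$ and $Q$, and we find a loss there that covers the shortfall.

\section{Preliminaries}\label{sec:prelim}

Two words are {\em conjugate} if one is a rotation of the other. A {\em necklace} is a conjugacy class of primitive words, and we denote it by any of its members. Every nonempty word is an integer power of a unique primitive word, whose necklace we call its {\em root}. We write $x_+$ for $\max\{x,0\}$. The following facts are standard; see~\cite{FW65,L83}.

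\begin{fact}\label{fact:words}
Let $A$ and $B$ be nonempty words.
\begin{enumerate}
\item[(a)] We have $AB=BA$ if and only if $A$ and $B$ are integer powers of a common word.
\item[(b)] (Fine and Wilf.) If $A^\infty$ and $B^\infty$ have a common prefix of length $|A|+|B|-1$, then $AB=BA$.
\item[(c)] If $A$ is primitive, then its $|A|$ rotations are distinct, and one of them has no period smaller than $|A|$.
\end{enumerate}
\end{fact}

Let $z$ be a necklace of length $q$. Conjugate words have the same letter counts, so a rotation of $z$ is determined by its first $q-1$ letters. Hence, for $k\ge q-1$, the factors of length $k$ at $q$ consecutive positions of $z^\infty$ are distinct. By Fact~\ref{fact:words}, every factor of $z^\infty$ of length at least $2q$ has least period $q$. We say that such a factor {\em belongs} to $z$. Every rational power belongs to exactly one necklace. We also use that a word $X$ is a prefix of $A^\infty$ if and only if it is a prefix of $AX$.

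Fix a word $w$ of length $n$. For a nonempty word $A$, let $T(A)$ be the least length of a factor of $A^\infty$ that does not occur in $w$. This number is at most $n+1$ and depends only on the root of $A$.

\begin{definition}
A necklace $z$ {\em occupies} a real number $t$ if $|z|\le t<T(z)$. We let $s(t)$ be the number of necklaces that occupy $t$, and $\cZ$ the set of necklaces with $T(z)>|z|$.
\end{definition}

The set $\cZ$ is finite, and every rational power in $w$ belongs to one of its members.

Let $P(k)$ be the number of distinct factors of $w$ of length $k$. For $1\le k\le n$, the {\em Rauzy graph} $\Gamma_k$ has the factors of length $k-1$ as vertices. Each factor of length $k$ is an edge from its prefix to its suffix. This graph is weakly connected, so its real cycle space has dimension $P(k)-P(k-1)+1$. For $k\le t<k+1$, we denote this dimension by $c(t)$. By convention, $c(t)=2$ for $0\le t<1$ and $c(t)=0$ for $t\ge n+1$.

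For a necklace $u$, let $P_u(k)$ be the number of factors of $u^\infty$ of length $k$. If $P_u(k)=P_u(k+1)$, then every factor of length $k$ has a unique right extension, so $P_u$ is constant from $k$ on. Thus $P_u$ increases strictly from $P_u(0)=1$ until it reaches $|u|$.

The next two lemmas put the method of~\cite{BL25,LPR22} in the form that we need. Rauzy graphs are also used in~\cite{LS26}, and we claim no novelty for these lemmas.

\begin{lemma}\label{lem:rauzy}
The following statements hold.
\begin{enumerate}
\item[(a)] If $z$ occupies an integer $k$, then the factors of $z^\infty$ of length $k$ form a simple directed cycle with $|z|$ edges in $\Gamma_k$. For each $k$, these cycles are linearly independent. In particular, $s(t)\le c(t)$ for all $t\ge0$.
\item[(b)] For every integer $1\le k\le n+1$, we have $\int_0^k c(t)\dt=k+P(k-1)$. In particular, $\int_0^\infty c(t)\dt=n+2$.
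\item[(c)] If $u\in\cZ$ and $0\le r\le |u|$, then $\int_0^r c(t)\dt\ge 2r$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The factors occur in $w$ because $k<T(z)$, and the cycle is simple because $k-1\ge|z|-1$. By Fact~\ref{fact:words}(c), the cycle has an edge with no period smaller than $|z|$. This edge lies on the cycle of no other necklace of length at most $|z|$. A nontrivial linear relation therefore fails at this edge of a longest necklace with nonzero coefficient.

$(b)$ The integral equals $2+\sum_{i=1}^{k-1}(P(i)-P(i-1)+1)$, and $P(0)=P(n)=1$.

$(c)$ All factors of $u^\infty$ of length at most $|u|$ occur in $w$. For an integer $1\le k\le|u|$, this gives $P(k-1)\ge P_u(k-1)\ge k$, so the statement for $r=k$ follows from $(b)$. Both sides vanish at $0$ and are linear between consecutive integers.
\end{proof}

For $0<q\le T$, define
\begin{equation}\label{eq:F}
F(q,T)=\int_q^T\min\{q,t-q\}\dt=qT-\frac32q^2+\frac12(2q-T)_+^2 .
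\end{equation}
For $T\le2q$, this equals $(T-q)^2/2$.

\begin{lemma}\label{lem:count}
Let $z$ be a necklace of length $q$.
\begin{enumerate}
\item[(a)] If $z\in\cZ$, then at most $F(q,T(z))$ distinct rational powers in $w$ belong to $z$.
\item[(b)] For an integer $T>q$, a factor of $z^\infty$ of length $q+T-2$ contains at least $F(q,T)-q$ distinct rational powers that belong to $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, put $T=T(z)$ and fix a factor of $z^\infty$ of length $T$ that is missing from $w$. For $\ell\ge2q$, at least $\min\{q,(\ell-T+1)_+\}$ of the $q$ factors of $z^\infty$ of length $\ell$ contain it. So at most $\min\{q,(q+T-1-\ell)_+\}$ of them occur in $w$. In $(b)$, the same expression is the exact number of distinct factors of length $\ell$. Its sum over $\ell\ge2q$ is $\sum_{i=0}^{T-q-1}\min\{q,i\}$, which lies between $F(q,T)-q$ and $F(q,T)$.
\end{proof}

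We will use the constants
$$\tau=\frac1{2\phi^2}=0.19098\ldots,\qquad \kappa=\tau+\phi^{-4}=0.33688\ldots,\qquad \gamma=\tau-\phi^{-4}=0.04508\ldots$$
From $\phi^2=\phi+1$ we get $1-2\tau=1/\phi$, $\kappa=6-7\phi/2$ and $5/2-\kappa=7/(2\phi)$. For $0<q\le T$, define the {\em loss}
$$g(q,T)=\tau(T^2-q^2)-F(q,T)=\int_q^T\bigl(2\tau t-\min\{q,t-q\}\bigr)\dt .$$

\begin{lemma}\label{lem:loss}
Let $0<q\le T$.
\begin{enumerate}
\item[(a)] We have $g(q,T)\ge0$. If $T\ge2q$, then $g(q,T)=\tau(T-\phi^2q)^2$.
\item[(b)] If $0<q'\le q$ and $T'\ge T\ge\phi^2q$, then $g(q',T')\ge g(q,T)$.
\item[(c)] The derivative of $g(q,T)$ with respect to $T$ lies between $-T/8$ and $2\tau T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula in $(a)$ follows from~\eqref{eq:F}, since $2\tau\phi^2=1$ and $\tau\phi^4=3/2-\tau$. For $T\le2q$, we have $g(q,T)=(T-q)\bigl(\tau(T+q)-(T-q)/2\bigr)$. This is nonnegative because $T+q\ge3(T-q)$ and $3\tau>1/2$. Part $(b)$ follows from the formula in $(a)$. Part $(c)$ follows from $0\le\min\{q,T-q\}\le T/2$ and $1/2-2\tau<1/8$.
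\end{proof}

Finally, the {\em value} of an interval $I$ is
$$V(I)=\sum_{z\in\cZ}\ \int_{I\cap[|z|,T(z))}\min\{|z|,t-|z|\}\dt .$$
By Lemma~\ref{lem:count}(a), $\RP(w)\le V([0,\infty))$.

\section{A construction}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. Start with the sequence of words $(0,1)$ and repeatedly insert, between two consecutive words, their concatenation. This is the operation used in~\cite{CJK18}. We only need to keep track of consecutive pairs.

\begin{definition}
A {\em neighboring pair} is an ordered pair of binary words that can be obtained from $(0,1)$ by the steps $(A,B)\mapsto(A,AB)$ and $(A,B)\mapsto(AB,B)$.
\end{definition}

The next lemma says that an inserted word inherits long repetitions of both of its neighbors. It is a classical property of Christoffel words (see~\cite{BLRS08}), and we include the short proof.

\begin{lemma}\label{lem:neighbors}
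Let $(A,B)$ be a neighboring pair, let $U=AB$, and let $z\in\{A,B\}$. Then $z$ is primitive, and $U^\infty$ contains a factor of $z^\infty$ of length $|z|+|U|-2$. In particular, every factor of $z^\infty$ of length less than $|U|$ occurs in $U^\infty$.
\end{lemma}
\begin{proof}
Both steps preserve the determinant of the $2\times2$ matrix of letter counts of the two words. The determinant is initially $1$, so $A$ and $B$ are primitive.

There are words $X$ and $Y$ such that $AB=X01Y$ and $BA=X10Y$. Indeed, this holds for $(0,1)$, the first step replaces $X$ by $AX$, and the second replaces $Y$ by $YB$. Both $X$ and $AX$ are prefixes of $ABA$, so $X$ is a prefix of $A^\infty$. Both $Y$ and $YA$ are suffixes of $ABA$, so $Y$ is a suffix of a power of $A$. Hence $YAX$ is a factor of $A^\infty$. It has length $|A|+|U|-2$ and occurs in $AB\cdot A\cdot BA=UUA$. In the same way, $YBX$ is a factor of $B^\infty$ that occurs in $BA\cdot B\cdot AB=BUU$.
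\end{proof}

Fix an integer $h\ge2$. The words $u_0=0$ and $u_1=0^{h-1}1$ form a neighboring pair. For $i\ge1$, let $u_{i+1}$ be the word inserted between $u_{i-1}$ and $u_i$, in whichever order these two stand. Then $u_i$ and $u_{i+1}$, suitably ordered, again form a neighboring pair. The lengths $\ell_i=|u_i|$ are strictly increasing and satisfy $\ell_{i+1}=\ell_i+\ell_{i-1}$. Thus $\ell_i=hf_i+f_{i-1}$ for $i\ge1$, where $f_0=0,f_1=1,\dots$ are the Fibonacci numbers.

\begin{lemma}\label{lem:zigzag}
Let $j\ge2$ and $p=\ell_j$. The word $u_j^\infty$ contains at least $\kappa p^2-\Oh(p+h^2)$ distinct rational powers with least period smaller than $p$. The implied constant is absolute.
\end{lemma}
\begin{proof}
Let $0\le i\le j-2$. By Lemma~\ref{lem:neighbors}, $u_{i+2}^\infty$ contains a factor of $u_i^\infty$ of length $\ell_i+\ell_{i+2}-2$. This length is less than $\ell_{i+3}$, so repeated use of the last statement of that lemma shows that the factor occurs in $u_j^\infty$. Also, $u_j^\infty$ contains a factor of $u_{j-1}^\infty$ of length $\ell_{j-1}+\ell_j-2$. By Lemma~\ref{lem:count}(b) and $\sum_{i<j}\ell_i=\Oh(p)$, the number that we seek is at least
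\begin{equation}\label{eq:sum}
F(\ell_{j-1},\ell_j)+\sum_{i=0}^{j-2}F(\ell_i,\ell_{i+2})-\Oh(p).
\end{equation}

Put $\delta_i=\ell_{i+1}-\phi\ell_i=\ell_{i+2}-\phi^2\ell_i$. The recurrence gives $\delta_{i+1}=-\delta_i/\phi$, so $|\delta_i|\le h\phi^{-i}$. By Lemma~\ref{lem:loss}(a),
$$F(\ell_i,\ell_{i+2})=\tau(\ell_{i+2}^2-\ell_i^2)-\tau\delta_i^2 .$$
Hence the sum in~\eqref{eq:sum} telescopes to $\tau(p^2+\ell_{j-1}^2)-\Oh(h^2)$. The first term of~\eqref{eq:sum} equals $\ell_{j-2}^2/2$. We have $\ell_{j-1}=p/\phi+\Oh(h\phi^{-j})$, $\ell_{j-2}=p/\phi^2+\Oh(h\phi^{-j})$ and $p=\Oh(h\phi^j)$. Therefore~\eqref{eq:sum} is at least
$$\Bigl(\tau+\frac{\tau}{\phi^2}+\frac1{2\phi^4}\Bigr)p^2-\Oh(p+h^2)=\kappa p^2-\Oh(p+h^2),$$
as required.
\end{proof}

The parameter $h$ lets us bring $p$ close to its best value for every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. Choose $j$ with $\sqrt n\le f_j<2\sqrt n$, and then the least $h\ge2$ with $hf_j+f_{j-1}\ge\phi n/7$. Then $h=\Oh(\sqrt n)$ and $p=\ell_j=\phi n/7+\Oh(\sqrt n)$. In particular, $n\ge3p$. Let $w$ be the prefix of $u_j^\infty$ of length $n$.

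The powers counted in Lemma~\ref{lem:zigzag} have length less than $2p$, so they occur in $w$. By Lemma~\ref{lem:count}(b) with $T=n-p+2$, at least $pn-\frac52p^2$ further rational powers in $w$ belong to $u_j$. Thus
$$\RP(w)\ge pn-\frac{7}{2\phi}p^2-\Oh(n)=\frac{\phi}{14}n^2-\frac7{2\phi}\Bigl(p-\frac{\phi n}7\Bigr)^2-\Oh(n)=\frac{\phi}{14}n^2-\Oh(n),$$
which proves the theorem.
\end{proof}

\section{Short powers in periodic words}\label{sec:periodic}

In this section, we prove Theorem~\ref{thm:periodic} in the stronger form needed in Section~\ref{sec:upper}. The word $w$ is again arbitrary. By Lemma~\ref{lem:rauzy}(c), a necklace of length $p$ in $\cZ$ forces at least $2p$ units of the budget to lie below level $p$. The next lemma bounds their value by $\kappa p^2$ and allows $3p/4$ for each additional unit.

\begin{lemma}\label{lem:main}
If $u\in\cZ$ has length $p$, then
$$V([0,p))\le\kappa p^2+\frac{3p}4\Bigl(\int_0^p c(t)\dt-2p\Bigr).$$
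\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
The powers in question have length less than $2p$, so they occur in $w=u^3$. For this word, $u\in\cZ$ and $P(p-1)=P(p)=p$. Hence $\int_0^pc(t)\dt=2p$ and $c(p)=1$. Since $u$ occupies $p$, no other necklace does, and so every shorter necklace $z$ has $T(z)\le p$. By Lemmas~\ref{lem:count}(a) and~\ref{lem:main}, there are at most $V([0,p))\le\kappa p^2$ such powers. Lemma~\ref{lem:zigzag} with $h=2$ and $j\to\infty$ shows that $\kappa$ is optimal.
\end{proof}

We reduce Lemma~\ref{lem:main} to a lower bound on losses in Section~\ref{sec:reduction}. We show how to undo insertions in Section~\ref{sec:splits} and use this to prove the lower bound in Section~\ref{sec:losses}.

\subsection{Reduction to a bound on losses}\label{sec:reduction}

If $p=1$, then $V([0,p))=0$ and Lemma~\ref{lem:main} holds. If $p=2$, then $V([0,p))=s(1)/2\le1+(c(1)-2)/2$. The lemma follows because $4\kappa>1$ and $\int_0^2c(t)\dt-4=c(1)-2\ge0$. For the rest of Section~\ref{sec:periodic}, fix $u\in\cZ$ of length $p\ge3$.

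Let $R$ be the least positive integer with $P_u(R-1)=p$. Then $2\le R\le p$. Put
$$d=p-R .$$

\begin{claim}\label{claim:levels}
We have $c(t)\ge2$ on $[0,R)$ and $\int_0^R(c(t)-2)\dt\ge d$. On $[R,p)$, we have $s(t)\le\frac32(c(t)-1)$.
\end{claim}
\begin{proof}
For $1\le k<R$, the factors of $u^\infty$ form a connected subgraph of $\Gamma_k$ with $P_u(k-1)$ vertices and $P_u(k)>P_u(k-1)$ edges. Thus $c(k)\ge2$. By Lemma~\ref{lem:rauzy}(b), $\int_0^Rc(t)\dt\ge R+p=2R+d$.

For $R\le k<p$, the factors of $u^\infty$ form a simple directed cycle with $p$ edges in $\Gamma_k$, so $c(k)\ge1$. The required inequality is clear if $s(k)\le c(k)-1$ or $c(k)\ge3$. In the remaining case $s(k)=c(k)\le2$, so the cycle of $u$ is a linear combination of one or two shorter simple cycles. If there are two, each has an edge outside the other. In either case all coefficients are therefore $0$ or $1$. But then the simple cycle of $u$ contains a shorter cycle, which is impossible.
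\end{proof}

For $z\in\cZ$ with $|z|<R$, the {\em loss of $z$} is $g(|z|,\min\{T(z),R\})$. Every other necklace has loss $0$. Let $G$ be the sum of the losses of all necklaces, and let
$$W=\int_0^R2\tau(R-t)(c(t)-2)\dt .$$
All terms of $G$ and the integrand of $W$ are nonnegative. The heart of the proof is the following inequality.

\begin{lemma}\label{lem:total-loss}
We have $2\tau pd+G+W\ge\gamma p^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $E=\int_0^R(c(t)-2)\dt$. By the definition of $g$ and by $s(t)\le c(t)$,
\begin{align*}
V([0,R))&=\int_0^R2\tau t\,s(t)\dt-G\ \le\ 2\tau R^2+2\tau RE-W-G\\
&=2\tau p^2-(2\tau pd+G+W)+2\tau R(E-d)\ \le\ \kappa p^2+\frac{3p}4(E-d).
\end{align*}
The last step uses Lemma~\ref{lem:total-loss}, $2\tau-\gamma=\kappa$ and $E\ge d$. Since $\min\{q,t-q\}\le p/2$ for $t<p$, Claim~\ref{claim:levels} also gives
$$V([R,p))\le\frac{3p}4\int_R^p(c(t)-1)\dt .$$
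To finish, add the two bounds and note that $(E-d)+\int_R^p(c(t)-1)\dt=\int_0^pc(t)\dt-2p$.
\end{proof}

\subsection{Undoing insertions}\label{sec:splits}

The word $u$ need not be the concatenation of a neighboring pair. We therefore use a weaker notion, which retains the repetitions of Lemma~\ref{lem:neighbors} up to the error $d$.

\begin{definition}
Two nonempty words $A$ and $B$ with $|A|+|B|\le p$ form a {\em split} if $AB\ne BA$ and there is a word $X$ of length $|A|+|B|-d-2$ such that
\begin{itemize}
\item $X$ is a prefix of both $A^\infty$ and $B^\infty$, and
\item $AX$ and $BX$ are factors of $u^\infty$.
\end{itemize}
\end{definition}

The definition is symmetric in $A$ and $B$.

\begin{claim}\label{claim:exists}
There is a split with $|A|+|B|=p$.
\end{claim}
\begin{proof}
Since $P_u(R-2)<p$, some word $X$ of length $R-2=p-d-2$ occurs in $u^\infty$ at positions $i$ and $i'$ with $i<i'<i+p$. Let $A$ and $B$ be the factors on the positions $[i,i')$ and $[i',i+p)$. The word $X$ also occurs at $i+p$. Hence $AX$ and $BX$ are factors of $u^\infty$, and both have the prefix $X$. Finally, $AB$ is conjugate to $u$ and thus primitive, so $AB\neq BA$.
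\end{proof}

\begin{claim}\label{claim:split}
Let $A$ and $B$ form a split, where $|A|\ge|B|$.
\begin{enumerate}
\item[(a)] Both $T(A)$ and $T(B)$ are at least $|A|+|B|-d$.
\item[(b)] Each of $A$ and $B$ is primitive if it is longer than $2d$. If $|A|>2d$, then $A$ and $B$ have different roots.
\item[(c)] If $|A|\ge d+2$, then $A=BC$ for a nonempty word $C$, and $B$ and $C$ form a split.
\end{enumerate}
\end{claim}
\begin{proof}
$(a)$ The word $AX$ is a prefix of $A^\infty$ and contains every factor of $A^\infty$ of length $|X|+1$. These are factors of $u^\infty$ of length less than $p$, so they occur in $w$. Thus $T(A)\ge|X|+2$, and likewise for $B$.

$(b)$ Suppose that $|A|>2d$ and $A=Y^e$ with $e\ge2$. Then $|A|-|Y|\ge d+1$, so $|X|\ge|Y|+|B|-1$. By Fact~\ref{fact:words}(b), $B$ commutes with $Y$ and hence with $A$, a contradiction. The same argument applies with $A$ and $B$ exchanged.

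Now suppose that $|A|>2d$ and that the roots coincide. As $A$ is primitive and $|B|\le|A|$, the two words are conjugate. They agree on their first $|A|-1$ letters because $|X|=2|A|-d-2\ge|A|-1$. So $A=B$, again a contradiction.

$(c)$ We have $|X|\ge|B|$, so $B$ is a prefix of $X$ and hence of $A$. Write $A=BC$ and $X=BX'$. From $AB\ne BA$ we get that $C$ is nonempty and $BC\ne CB$. The word $X'$ has length $|B|+|C|-d-2$. It is a prefix of $B^\infty$ and therefore of $X$. Since $X$ is a prefix of $AX=BCX$, the word $X'$ is a prefix of $CX$ and thus of $CX'$. So $X'$ is a prefix of $C^\infty$. Lastly, $BX'$ and $CX'$ are factors of $AX$.
\end{proof}

\subsection{Bounding the losses}\label{sec:losses}

Lemma~\ref{lem:total-loss} is immediate if $2\tau pd\ge\gamma p^2$. We assume from now on that
\begin{equation}\label{eq:d}
d<\frac{\gamma}{2\tau}\,p<0.1181\,p .
\end{equation}
Fix a split $A,B$ from Claim~\ref{claim:exists}, with lengths $a\ge b$. Since $a\ge p/2>2d$, the word $A$ is primitive and the roots of $A$ and $B$ differ. Let $G_0$ be the sum of the losses of these two roots, and put
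$$Q=|a^2-ab-b^2| .$$
We need two estimates. The first uses only $A$ and $B$. The second uses the words obtained from them by undoing insertions.

\begin{claim}\label{claim:top}
If $b\le p/\phi^2$, then $2\tau pd+G_0\ge\gamma p^2$. Otherwise, $2\tau pd+G_0\ge\gamma p^2-Q/15+0.3\,pd$.
\end{claim}

\begin{claim}\label{claim:deep}
If $b>p/\phi^2$ and $pd<Q/4$, then $G-G_0+W\ge Q/10-2\tau pd$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:total-loss}]
If $b\le p/\phi^2$ or $pd\ge Q/4$, the lemma follows from Claim~\ref{claim:top} alone, since $0.3/4>1/15$. Otherwise, we add the two claims and use $2\tau<0.4$ to get
$$2\tau pd+G+W\ge\gamma p^2+\frac Q{30}-\frac{pd}{10}.$$
This is at least $\gamma p^2$ because $pd<Q/4$.
\end{proof}

It remains to establish the two estimates.

\begin{proof}[Proof of Claim~\ref{claim:top}]
The functions $F$ and $g$ are homogeneous of degree two, so in this proof we measure all lengths in units of $p$. Thus $a+b=1$, $R=1-d$ and $d<0.1181$. By Claim~\ref{claim:split}(a), $T(A)\ge R$ and $T(B)\ge R$.

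If $b\le d$, then by Lemma~\ref{lem:loss} the loss of the root of $B$ is at least $\tau(1-d-\phi^2d)^2>0.06>\gamma$. So assume that $b>d$, that is, $a<R$. The loss of $A$ is then $g(a,R)$. The loss of the root of $B$ is at least $g(b,R)$. Indeed, if $b>2d$, then $B$ is primitive, and if $b\le2d$, then $R\ge\phi^2b$ and Lemma~\ref{lem:loss}(b) applies.

Since $R\le2a$ and $2b-R\le d$, formula~\eqref{eq:F} gives
$$F(a,R)+F(b,R)\le\frac{(b-d)^2}2+b(1-d)-\frac32b^2+\frac{d^2}2=ab-2bd+d^2 .$$
Using $a^2+b^2=1-2ab$ and $1-2\tau=1/\phi$, we obtain
\begin{align}
2\tau d+G_0&\ge2\tau d+\tau\bigl(2(1-d)^2-a^2-b^2\bigr)-ab+2bd-d^2\notag\\
&=\gamma-\frac{ab-\phi^{-3}}{\phi}+d\Bigl(2b-2\tau-\frac d\phi\Bigr).\label{eq:top}
\end{align}

Suppose first that $b\le1/4$. Then $ab\le3/16$, so $(\phi^{-3}-ab)/\phi>0.03$. As $b>d$, the last term of~\eqref{eq:top} is at least $d(1.38\,d-0.382)>-0.027$. Hence~\eqref{eq:top} exceeds $\gamma$.

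Next, suppose that $1/4<b\le\phi^{-2}$. Then $ab\le\phi^{-3}$ and $2b-2\tau-d/\phi>0.5-0.382-0.073>0$. Hence~\eqref{eq:top} is at least $\gamma$.

Finally, suppose that $b>\phi^{-2}=2\tau$. Then $2b-2\tau-d/\phi>2\tau-0.073>0.3$. Substituting $a=1-b$ gives
$$ab-\phi^{-3}=(b-\phi^{-2})(\phi^{-1}-b)\qquad\text{and}\qquad Q=(b-\phi^{-2})(\phi^2-b).$$
The quotient $(\phi^{-1}-b)/(\phi^2-b)$ decreases with $b$, so
$$\frac{ab-\phi^{-3}}{\phi\,Q}\le\frac{\phi^{-1}-\phi^{-2}}{\phi(\phi^2-\phi^{-2})}=\frac1{\sqrt5\,\phi^4}<\frac1{15}.$$
Hence~\eqref{eq:top} is at least $\gamma-Q/15+0.3\,d$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:deep}]
We return to integer lengths. Consider any split with lengths $x\ge y$ such that
\begin{equation}\label{eq:invariant}
x\ge2\qquad\text{and}\qquad|x^2-xy-y^2|=Q .
\end{equation}
The split $A,B$ qualifies because $p\ge3$. We have $Q\le x^2$, so $d<Q/(4p)\le x/4$. Since $x\ge2$ and $d$ is an integer, it follows that $x\ge d+2$. Claim~\ref{claim:split}(c) now gives a split with lengths $y$ and $x-y\ge1$. If $x<2y$, this new split also satisfies~\eqref{eq:invariant}, because $y>x-y\ge1$ and
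$$y^2-y(x-y)-(x-y)^2=-(x^2-xy-y^2).$$

Starting from $A,B$, repeat this step until $x\ge2y$. The process stops because the total length decreases. It takes at least one step because $a<\phi b<2b$. From now on, $x$ and $y$ denote the final lengths. The preceding split had lengths $x+y$ and $x$. Therefore
\begin{equation}\label{eq:final}
4d<x\le b\le p/2,\qquad R\ge2x+y-d,\qquad Q=x^2-xy-y^2 .
\end{equation}

Let $A'$ and $B'$ be the words of the final split, of lengths $x$ and $y$. By one more application of Claim~\ref{claim:split}(c), $B'$ forms a split with a word $C'$ of length $q=x-y$. Note that $q\ge y$ and $q\ge x/2>2d$. By Claim~\ref{claim:split}(b), the words $A$, $B$, $A'$ and $C'$ are primitive, and the roots of $B'$ and $C'$ differ. These two roots are shorter than $x$, so they also differ from the roots of $A$, $B$ and $A'$. In particular, their losses are counted in $G-G_0$. Claim~\ref{claim:split}(a) gives
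\begin{equation}\label{eq:lifetimes}
T(A')\ge x+y-d,\qquad T(B')\ge x+y-d,\qquad T(C')\ge x-d .
\end{equation}

\medskip
\noindent{\it The root of $B'$.} We show that its loss is at least
\begin{equation}\label{eq:lossB}
\tau(x-\phi y)^2-2\tau xd .
\end{equation}
We have $0<x-\phi y<x$. If $x-\phi y<d$, then~\eqref{eq:lossB} is not positive. Otherwise $x+y-d\ge\phi^2y$. By~\eqref{eq:final}, \eqref{eq:lifetimes} and Lemma~\ref{lem:loss}, the loss is then at least $g(y,x+y-d)=\tau(x-\phi y-d)^2$, which is at least~\eqref{eq:lossB}.

\medskip
\noindent{\it The necklace $C'$.} We show that its loss plus $W$ is at least
\begin{equation}\label{eq:lossC}
g(q,x)-2\tau xd=\tau(2xy-y^2)-\frac{y^2}2-2\tau xd .
\end{equation}
This quantity is at most $2\tau x(y-d)$, so we may assume that $y>d$. Put $T=\min\{T(C'),R\}$. Then $T\ge x-d>q$, and the loss of $C'$ is $g(q,T)$. If $T\le x$, the bound~\eqref{eq:lossC} follows from Lemma~\ref{lem:loss}(c).

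Suppose that $T>x$, and let $x\le t<\min\{T,x+y-d\}$. By~\eqref{eq:lifetimes}, the three roots of $A'$, $B'$ and $C'$ all occupy $t$, so $c(t)\ge3$. By~\eqref{eq:final}, $R-t\ge x$. Hence
$$W\ge2\tau x\bigl(\min\{T,x+y-d\}-x\bigr).$$
If $T\ge x+y-d$, this gives $W\ge2\tau x(y-d)$, which suffices. Otherwise $T<3x/2$, and Lemma~\ref{lem:loss}(c) gives
$$g(q,T)+W\ge g(q,x)-\frac{3x}{16}(T-x)+2\tau x(T-x)\ge g(q,x).$$
So the bound~\eqref{eq:lossC} holds in all cases.

\medskip
We now add~\eqref{eq:lossB} and~\eqref{eq:lossC}. Using $\tau\phi^2=1/2$ and $x\le p/2$, we get
$$G-G_0+W\ge\tau\bigl(Q-(2\phi-3)xy\bigr)-2\tau pd .$$
Since $Q-xy/2=(x-2y)(x+y/2)\ge0$, we have $xy\le2Q$. The first term on the right is therefore at least $\tau(7-4\phi)Q$, and $\tau(7-4\phi)=0.1008\ldots>1/10$.
\end{proof}

\section{The upper bound for all words}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. We apply Lemma~\ref{lem:main} to the necklace that gets the most value from a single unit of the budget.

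\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\cZ$ is empty, then $\RP(w)=0$. Otherwise, let
$$m=\max_{z\in\cZ}\ \min\{|z|,\,T(z)-|z|\},$$
let $u$ attain the maximum, and put $p=|u|\ge m$ and $N=n+2$. Every integrand in the definition of $V$ is at most $m$. The necklace $u$ contributes exactly $m(T(u)-p)-m^2/2$, all of it at levels $t\ge p$. By Lemma~\ref{lem:rauzy}, every $r\in[0,p]$ therefore satisfies
\begin{equation}\label{eq:high}
V([r,\infty))\le m\Bigl(N-\int_0^rc(t)\dt\Bigr)-\frac{m^2}2 .
\end{equation}
We will deduce that
\begin{equation}\label{eq:goal}
V([0,\infty))\le mN-\Bigl(\frac52-\kappa\Bigr)m^2 .
\end{equation}

First, suppose that $p\le4m/3$. By Lemma~\ref{lem:rauzy}(c), we may replace the factor $3p/4$ in Lemma~\ref{lem:main} by $m$. Adding~\eqref{eq:high} with $r=p$ gives
$$V([0,\infty))\le\kappa p^2+m(N-2p)-\frac{m^2}2 .$$
The right side decreases with $p$ on $[m,4m/3]$, and its value at $p=m$ is the right side of~\eqref{eq:goal}.

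Second, suppose that $p>4m/3$, and let $r=4m/3$. Put $E(t)=\int_0^t(c(t')-2)\,\mathrm{d}t'$. By Lemma~\ref{lem:rauzy}(c), $E$ is nonnegative on $[0,r]$. Using $g\ge0$ and $s(t)\le c(t)$, and then integrating by parts, we get
$$V([0,r))\le\int_0^r2\tau t\,c(t)\dt=2\tau r^2+2\tau rE(r)-2\tau\int_0^rE(t)\dt\le2\tau r^2+mE(r).$$
Adding~\eqref{eq:high} gives
$$V([0,\infty))\le2\tau r^2+m(N-2r)-\frac{m^2}2=mN-\Bigl(\frac{19}6-\frac{32\tau}9\Bigr)m^2 .$$
This implies~\eqref{eq:goal}, because $19/6-32\tau/9>2.4>5/2-\kappa$.

In both cases,
$$\RP(w)\le V([0,\infty))\le mN-\frac7{2\phi}m^2\le\frac{\phi}{14}N^2,$$
where the last step maximizes the quadratic over all real $m$.
\end{proof}

\section{Conclusion}

We have determined the maximum number of distinct rational powers in a word of length $n$ up to an additive $\Oh(n)$, and shown that larger alphabets give no advantage over the binary one at this precision. The proof combines cycle counting in Rauzy graphs with the insertion process of~\cite{CJK18}, used in both directions.

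We have not determined the linear term. In our construction, it depends on how well $\phi n/7$ can be approximated by the length of a suitable word, so we ask whether $(\RP(n)-\phi n^2/14)/n$ has a limit. It would also be interesting to find the constant for circular words, and the constant for factors that are at least $\alpha$ times as long as their least period, where $\alpha>2$. Lemma~\ref{lem:count} adapts directly to the latter question, but the alternating branch of the insertion process need no longer be the best one.

\end{document}
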